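\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof that the Lepage--Dedecker manifold is pataplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'elein and Kouneiher proved that their two notions of observable
$(n-1)$-form agree on every open subset of $\Lambda^nT^*\cN$. We give a short
proof without coordinates. After composition with a volume form of $\cN$, a
copolar $n$-form becomes an alternating form of degree $\dim\cN-1$, hence a
vector, and this vector is the projection of the Hamiltonian vector. The same
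idea determines the observable forms of the de Donder--Weyl theory, where the
two notions differ.
\end{abstract}

\section{Introduction}
\subsection{Presentation}

In point mechanics the equation $X\iN\Omega=-d\mathcal H$ determines the
velocity $X$, and so it determines the rate of change $dF(X)$ of any function
$F$. For a variational problem with $n$ variables, $\Omega$ is an
$(n+1)$-form, $X$ is a decomposable $n$-vector and the Hamilton equation reads
$X\iN\Omega=(-1)^nd\mathcal H$. This equation no longer determines $X$. One
must therefore choose which $(n-1)$-forms $F$ are to be called observable, and
F.~H\'elein and J.~Kouneiher \cite{HK} compare two choices:
\begin{enumerate}
\item $F$ is \emph{observable} if, for generic decomposable $X$, the number
$dF(X)$ depends only on $X\iN\Omega$;
\item $F$ is \emph{algebraic observable} if $dF+\xi\iN\Omega=0$ for some
vector field $\xi$. This is the older notion, see e.g.\ \cite{Kijowski}.
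\end{enumerate}
The second property implies the first. The main theorem of \cite{HK}
(Theorem 4.2 there) is that the converse holds on any open subset of the
Lepage--Dedecker manifold $\Lambda^nT^*\cN$ of \cite{Dedecker}, although it
fails in the de Donder--Weyl theory. The theorem reappears in Section 5 of
\cite{HK2} and is quoted in the survey \cite{Vey}. To our knowledge no other
proof has been given.\\

\noindent
The argument of \cite{HK} is carried out in coordinates. A basis is perturbed
inductively until $\binom{n+k}{n}$ decomposable $n$-vectors are all generic,
where $n+k=\dim\cN$. The hypothesis is extended to an affine family through
each of them. Coefficients of $dF$ are then eliminated by a case by case study
of determinants. Lastly the conclusions obtained on the different families
have to be assembled into one vector $\xi$.

In Section 2 we replace all this by one identity (Lemma \ref{lemma}), which
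says that a certain multilinear form is alternating. There is no choice of
basis, no induction, no case analysis and nothing to assemble. No result of
\cite{HK} is used, and the hypothesis is needed only on a non empty open set
of decomposable $n$-vectors, dense or not. Two ideas are taken from \cite{HK}:
to move $X$ in vertical directions which leave $X\iN\Omega$ unchanged, and to
extend a polynomial identity beyond an open set. Recognizing an alternating
form by testing adjacent arguments is of course standard. What we add is the
identity (\ref{key}) and its use through the form (\ref{Phi}).\\

\noindent
Section 3 is a complement, not needed for the main theorem. It treats the de
Donder--Weyl theory by the same method, and includes a proof of Theorem 4.3 of
\cite{HK}, whose harder half is left to the reader there. For a related
characterization of Hamiltonian forms in that theory, under a different
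hypothesis involving a fixed Hamiltonian, see \cite[Lemma 4.2.1]{LI}.

\subsection{Notations}

We fix $n,k\geq1$ and a manifold $\cN$ of dimension $n+k$. The bundle
$\Pi:\Lambda^nT^*\cN\to\cN$ carries the non degenerate $(n+1)$-form
\[
\Omega=\sum_{\alpha_1<\dots<\alpha_n}dp_{\alpha_1\cdots\alpha_n}\wedge
dq^{\alpha_1}\wedge\dots\wedge dq^{\alpha_n}.
\]
Interior products fill the first slots:
$(X_1\wedge\dots\wedge X_r)\iN\mu=\mu(X_1,\dots,X_r,\cdot,\dots,\cdot)$. For a
manifold $\cM$, we write $D^n_m\cM\subset\Lambda^nT_m\cM$ for the set of
decomposable $n$-vectors at $m$.

\section{Observable forms on $\Lambda^nT^*\cN$}
\subsection{Definitions and statement}

The following notions are those of \cite[Sections 3.2 and 3.3]{HK}.

\begin{defi}
Let $(\cM,\Omega)$ be a multisymplectic manifold and
$a\in\Lambda^nT^*_m\cM$. Consider the implication
\begin{equation}\label{cop}
X\iN\Omega=\widetilde X\iN\Omega\quad\Longrightarrow\quad a(X)=a(\widetilde X).
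\end{equation}
The form $a$ is {\em copolar} if (\ref{cop}) holds for all $X,\widetilde X$ in
some open dense subset of $D^n_m\cM$. It is {\em algebraic copolar} if
(\ref{cop}) holds for all $X,\widetilde X\in\Lambda^nT_m\cM$.

The set $\mathfrak P^{n-1}\cM$ of {\em observable} forms (resp.\ the set
$\mathfrak P^{n-1}_0\cM$ of {\em algebraic observable} forms) consists of the
$(n-1)$-forms $F$ such that $dF_m$ is copolar (resp.\ algebraic copolar) for
every $m$. One calls $\cM$ {\em pataplectic} if these two sets are equal.
\end{defi}

\begin{theo}\label{main}
Let $\cM$ be an open subset of $\Lambda^nT^*\cN$, let $m\in\cM$ and
$a\in\Lambda^nT^*_m\cM$. The following are equivalent:
\begin{enumerate}
\item[(i)] $a+\xi\iN\Omega=0$ for some $\xi\in T_m\cM$;
\item[(ii)] $a$ is algebraic copolar;
\item[(iii)] $a$ is copolar;
\item[(iv)] (\ref{cop}) holds for all $X,\widetilde X$ in some non empty open
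subset $\cO$ of $D^n_m\cM$.
\end{enumerate}
In particular $\mathfrak P^{n-1}_0\cM=\mathfrak P^{n-1}\cM$.
\end{theo}
Since $\Omega$ is non degenerate, the vector $\xi$ is unique, and it depends
smoothly on $m$ when $a=dF_m$.

\subsection{A vanishing lemma}

Set $q:=\Pi(m)$, $V:=T_q\cN$, $W:=T_m\cM$, and let $\pi:=d\Pi_m:W\to V$. The
map $\pi$ is onto, and the vectors in its kernel are called \emph{vertical}.
They are the tangent vectors to the fiber $\Lambda^nV^*$, and we write
$\overline p\in W$ for the vertical vector defined by $p\in\Lambda^nV^*$. All
that we need to know about $\Omega$ is the relation
\begin{equation}\label{vert}
\overline p\iN\Omega=\pi^*p,
\end{equation}
which is read off from its definition.

\begin{lemm}\label{lemma}
Assume (iv) and $n\geq2$. Then for all $\sigma\in\Lambda^{n+1}V^*$ and all
$X_2,\dots,X_n\in W$,
\begin{equation}\label{key}
a\bigl(\overline{\pi X_2\iN\sigma},X_2,\dots,X_n\bigr)=0.
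\end{equation}
\end{lemm}
{\em Proof} --- Fix $\sigma$. The $n$-tuples $(X_1,\dots,X_n)$ such that
$X_1\wedge\dots\wedge X_n\in\cO$ form a non empty open subset of $W^n$. Take
one of them and set $p:=\pi X_2\iN\sigma$. By (\ref{vert}),
\[
\Omega(\overline p,X_2,\dots,X_n,\cdot)
=\sigma(\pi X_2,\pi X_2,\dots,\pi X_n,\pi\,\cdot)=0.
\]
So the contraction of $(X_1+t\overline p)\wedge X_2\wedge\dots\wedge X_n$ with
$\Omega$ does not depend on $t$. For small $t$ this $n$-vector lies in $\cO$,
so the value of $a$ on it does not depend on $t$ either. This is (\ref{key}).
The left hand side of (\ref{key}) is thus a polynomial on $W^n$ which vanishes
on a non empty open set, hence everywhere. \bbox

\subsection{Proof of Theorem \ref{main}}

If (i) holds then $a(X)=-(-1)^n(X\iN\Omega)(\xi)$, whence (ii). The
implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial. We now
assume (iv) and prove (i).\\

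\noindent
{\em Step 1 --- An alternating form.} Choose a volume form
$\tau\in\Lambda^{n+k}V^*$ and define a multilinear form in $n+k-1$ vectors of
$W$ by
\begin{equation}\label{Phi}
\Phi(Y_1,\dots,Y_k,X_2,\dots,X_n):=a(\overline p,X_2,\dots,X_n),\quad
\hbox{where }p:=(\pi Y_1\wedge\dots\wedge\pi Y_k)\iN\tau.
\end{equation}
It is alternating in the $Y$'s, and also in the $X$'s (which are absent if
$n=1$). It vanishes when $Y_k=X_2$, by Lemma \ref{lemma} with
$\sigma=(\pi Y_1\wedge\dots\wedge\pi Y_{k-1})\iN\tau$. So $\Phi$ vanishes
whenever two adjacent arguments are equal, i.e.\ it is alternating in all its
arguments.\\

\noindent
{\em Step 2 --- The vector $\xi$.} The form $\Phi$ vanishes when $Y_1$ is
vertical. Being alternating, it vanishes when any argument is vertical, so it
is the pull-back of an $(n+k-1)$-form on $V$. Since $\dim V=n+k$, the latter
is obtained by inserting a vector $\zeta\in V$ in $\tau$:
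\[
\Phi(Y_1,\dots,Y_k,X_2,\dots,X_n)
=\tau(\pi Y_1,\dots,\pi Y_k,\zeta,\pi X_2,\dots,\pi X_n).
\]
Comparing with (\ref{Phi}) we get
\begin{equation}\label{zeta}
\overline p\iN a=\pi^*(\zeta\iN p)
\end{equation}
for the forms $p$ occurring in (\ref{Phi}). These span $\Lambda^nV^*$, so
(\ref{zeta}) holds for all $p$.

Choose $\xi_0\in W$ with $\pi\xi_0=\zeta$. By (\ref{vert}) we have
$\overline p\iN(\xi_0\iN\Omega)=-\pi^*(\zeta\iN p)$. Hence $a+\xi_0\iN\Omega$
is annihilated by all vertical vectors, which means that
\begin{equation}\label{hor}
a+\xi_0\iN\Omega=\pi^*b\quad\hbox{for some }b\in\Lambda^nV^*.
\end{equation}
But $\pi^*b=\overline b\iN\Omega$ by (\ref{vert}). So (i) holds with
$\xi:=\xi_0-\overline b$. \bbox

\section{Comparison with the de Donder--Weyl theory}

Let now $\cN=\mathcal X\times\mathcal Y$, with local coordinates $x^\mu$
($1\leq\mu\leq n$) on $\mathcal X$ and $y^i$ ($1\leq i\leq k$) on
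$\mathcal Y$. We set
\[
\omega:=dx^1\wedge\dots\wedge dx^n,\quad
\omega_\mu:=\partial_{x^\mu}\iN\omega,\quad
\omega_{\mu\nu}:=\partial_{x^\nu}\iN\omega_\mu,\quad
\omega^i_\mu:=dy^i\wedge\omega_\mu.
\]
The de Donder--Weyl manifold $\cM^{dDW}$ is the vector subbundle of
$\Lambda^nT^*\cN$ whose fiber $E_q$ is spanned by $\omega$ and the
$\omega^i_\mu$. On it $\Omega$ restricts to
$de\wedge\omega+\sum dp^\mu_i\wedge\omega^i_\mu$, which we still denote by
$\Omega$. For $n=1$ it is the whole of $\Lambda^nT^*\cN$, so we assume
$n\geq2$.

We keep the notations of Section 2, with $W:=T_m\cM^{dDW}$. The vertical
vectors are now the $\overline p$ with $p\in E_q$, and (\ref{vert}) holds for
them. Hence Lemma \ref{lemma} remains true, with the same proof, for every
$\sigma$ such that $V\iN\sigma\subset E_q$. What is lost is the very last step
above, because the form $b$ in (\ref{hor}) need not lie in $E_q$.

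\begin{theo}
(a) A form $a\in\Lambda^nT^*_m\cM^{dDW}$ is copolar if and only if there is
$\zeta\in V$ such that (\ref{zeta}) holds for all $p\in E_q$.\\
(b) If $k\geq2$, then $\cM^{dDW}$ is not pataplectic.\\
(c) The observable forms on $\cM^{dDW}$ are exactly the restrictions of the
algebraic observable forms on $\Lambda^nT^*\cN$.
\end{theo}
{\em Proof of (a)} --- Let $a$ be copolar and set $\sigma^i:=dy^i\wedge\omega$.
The space $V\iN\sigma^i$ is spanned by $\omega,\omega^i_1,\dots,\omega^i_n$.
By Lemma \ref{lemma} the expression
$a(\overline{\pi X_1\iN\sigma^i},X_2,\dots,X_n)$ is alternating in
$X_1,\dots,X_n$. It vanishes when $X_1$ is annihilated by the $n+1$ covectors
$dx^1,\dots,dx^n,dy^i$, so it is an $n$-form in these covectors. It is
therefore equal to $\sigma^i(\pi X_1,\zeta_i,\pi X_2,\dots,\pi X_n)$ for some
$\zeta_i\in V$. In other words (\ref{zeta}) holds with $\zeta_i$ for
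$p\in V\iN\sigma^i$. Taking $p=\omega$ we see that the $x$-components of
$\zeta_i$ do not depend on $i$. The vector $\zeta$ which has these
$x$-components and satisfies $dy^i(\zeta)=dy^i(\zeta_i)$ for each $i$ is as
required.

Conversely (\ref{zeta}) implies (\ref{hor}), as before. So it suffices to show
that $X\iN\Omega$ determines $\pi_*X\in\Lambda^nV$ when $X$ lies in the open
dense subset of $D^n_m\cM^{dDW}$ where $\omega(X)\neq0$. By (\ref{vert}),
$X\iN\Omega$ determines $\omega(X)$ and the $\omega^i_\mu(X)$, and we have
\[
\pi_*X=\omega(X)\bigwedge_{\mu=1}^n\Bigl(\partial_{x^\mu}
+\sum_i\frac{\omega^i_\mu(X)}{\omega(X)}\,\partial_{y^i}\Bigr).
\]
{\em Proof of (b)} --- We use the example of \cite{Helein}. Let $F$ be the
pull-back of a form on $\cN$ which is equal to $y^1dy^2\wedge\omega_{12}$ near
$q$. It is observable by (a), with $\zeta=0$. Take
$X:=\partial_{y^1}\wedge\partial_{y^2}\wedge\partial_{x^3}\wedge\dots\wedge
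\partial_{x^n}$. Then $X\iN\Omega=0$, since no term of $\Omega$ contains two
$dy$'s, whereas $dF(X)=1$. So $F$ is not algebraic observable.\\

\noindent
{\em Proof of (c)} --- If $F$ is algebraic observable on $\Lambda^nT^*\cN$,
then $dF$ satisfies (\ref{zeta}) for all $p$. Its restriction is therefore
observable, by (a).

Conversely let $F$ be observable on $\cM^{dDW}$. The vector $\zeta$ which (a)
attaches to $dF_m$ is unique, since no non zero vector annihilates $E_q$, and
hence it is smooth in $m$. We claim that it depends only on $q$. (For
algebraic observable forms this is known, see \cite[Theorem 1]{FS}.) Let
$T:E_q\to V$ be the derivative of $\zeta$ along the fiber at $m$. By
(\ref{zeta}),
\[
dF=de\wedge(\zeta\iN\omega)+\sum dp^\mu_i\wedge(\zeta\iN\omega^i_\mu)
+\hbox{terms without }de,\ dp^\mu_i .
\]
So the part of $d(dF)=0$ which is quadratic in $de,dp^\mu_i$ reads
$Tp'\iN p=Tp\iN p'$ for all $p,p'\in E_q$. For $(p,p')=(\omega^i_\mu,\omega)$,
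with $c^i:=dy^i(T\omega)$, this is
\[
c^i\omega_\mu-dy^i\wedge(T\omega\iN\omega_\mu)=T\omega^i_\mu\iN\omega.
\]
As $n\geq2$, we get $dx^\nu(T\omega)=0$ and
$dx^\nu(T\omega^i_\mu)=c^i\delta^\nu_\mu$. For
$(p,p')=(\omega^i_\mu,\omega^j_\nu)$ with $\mu\neq\nu$ the relation then
becomes
\[
dy^i(T\omega^j_\nu)\,\omega_\mu-c^j\,dy^i\wedge\omega_{\mu\nu}
=dy^j(T\omega^i_\mu)\,\omega_\nu+c^i\,dy^j\wedge\omega_{\mu\nu}.
\]
Hence $dy^i(T\omega^j_\nu)=0$ and, taking $i=j$, $c^i=0$. So $T=0$, which
proves the claim.

Thus $\zeta$ is a vector field on $\cN$. Let $P$ be the $(n-1)$-form on
$\Lambda^nT^*\cN$ whose value at $(q,p)$ is $\Pi^*(\zeta\iN p)$. Then $dP$
satisfies (\ref{zeta}) for all $p$, so the differential of
$G:=F-P_{|\cM^{dDW}}$ is annihilated by the vertical vectors. Choose a vector
bundle projection $r:\Lambda^nT^*\cN\to\cM^{dDW}$ and set
$\widetilde F:=P+r^*G$. This form restricts to $F$. Since $r$ preserves the
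fibers, $d\widetilde F$ satisfies (\ref{zeta}) for all $p\in\Lambda^nV^*$. By
the end of Step 2, $\widetilde F$ is algebraic observable. \bbox

\end{document}
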